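\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\W}{\mathcal{W}}

\title[Discontinuities in dynamical Lagrange spectra]
{An entropy proof of Villamil's theorem on the discontinuities of Hausdorff dimension in dynamical Lagrange spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi$ be a surface diffeomorphism that is $C^2$-close to a conservative one with a mixing horseshoe, let $f$ be a smooth real function, and let $L_{\varphi,f}(t)$ be the Hausdorff dimension of the part of the associated Lagrange spectrum that lies below $t$. Villamil proved that, for generic $\varphi$ and $f$, the discontinuities of $L_{\varphi,f}$ can accumulate only at the two ends of the interval on which this function grows. We give a short proof of his theorem. By an inequality for conditional entropy, the parameters near a given one fall into finitely many classes, and each class contains at most one discontinuity.
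\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Classical spectra}
The classical Lagrange spectrum $\mathcal L$ is the set of finite values taken by $\limsup_{p,q\to\infty}|q(q\alpha-p)|^{-1}$ as $\alpha$ runs over the positive irrational numbers. If $\alpha=[a_0,a_1,\dots]$, this quantity equals
$$\limsup_{n\to\infty}\big([a_n,a_{n+1},\dots]+[0,a_{n-1},\dots,a_1]\big).$$
Thus $\mathcal L$ records the upper limits of one function along the orbits of a shift. Suprema in place of upper limits give the Markov spectrum; see \cite{CF}. Moreira \cite{M1} showed that $t\mapsto HD(\mathcal L\cap(-\infty,t))$ is continuous, where $HD$ is Hausdorff dimension. He also showed that this function becomes positive immediately after $3$, the least accumulation point of $\mathcal L$.

\subsection{Dynamical spectra}
Let $\varphi$ be a $C^2$ diffeomorphism of a compact surface $S$. Let $\Lambda$ be a horseshoe of $\varphi$, that is, a transitive, locally maximal, hyperbolic Cantor set. For $f:S\to\mathbb R$ and $x\in\Lambda$ put
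$$\ell_{\varphi,f}(x)=\limsup_{n\to\infty}f(\varphi^n(x)),\qquad m_{\varphi,f}(x)=\sup_{n\in\mathbb Z}f(\varphi^n(x)).$$
The \emph{Lagrange spectrum} of $(\varphi,f)$ is $\mathcal L_{\varphi,f}=\ell_{\varphi,f}(\Lambda)$. We write
$$L_{\varphi,f}(t)=HD(\mathcal L_{\varphi,f}\cap(-\infty,t)),\qquad \Lambda_t=\{x\in\Lambda: m_{\varphi,f}(x)\le t\}.$$

For generic conservative $\varphi$ and generic $f$, the function $L_{\varphi,f}$ is continuous. This is due to Cerqueira, Matheus and Moreira \cite{CMM} when $HD(\Lambda)<1$, and to Lima, Moreira and Villamil \cite{LMV} in general. If area is not preserved, one piece of $\Lambda_t$ may have the larger unstable dimension and another the larger stable dimension, and $L_{\varphi,f}$ may jump when the two pieces become connected. Villamil \cite{V} determined where such jumps can accumulate. Our purpose is to give a simpler proof of his result.

\subsection{Statement of the main theorem}
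Fix a conservative $\varphi_0\in\mathrm{Diff}^2(S)$ with a mixing horseshoe $\Lambda_0$. Let $\mathcal U\subset\mathrm{Diff}^2(S)$ be a neighborhood of $\varphi_0$ on which the continuation $\Lambda$ of $\Lambda_0$ is defined. The function $L_{\varphi,f}$ is nondecreasing, and it is locally constant outside $I_{\varphi,f}=[c_{\varphi,f},\tilde c_{\varphi,f}]$, where
$$c_{\varphi,f}=\sup\{t:L_{\varphi,f}(t)=0\},\qquad \tilde c_{\varphi,f}=\inf\{t:L_{\varphi,f}(t)=HD(\mathcal L_{\varphi,f})\}.$$
Let $\mathcal L'_{\varphi,f}$ be the set of accumulation points of $\mathcal L_{\varphi,f}$.

\begin{theorem}[Villamil]\label{main}
For $\mathcal U$ small enough there is a residual set $\mathcal U^*\subset\mathcal U$, and for each $\varphi\in\mathcal U^*$ and $r\ge2$ there is a residual set $\mathcal P_{\varphi,\Lambda}\subset C^r(S,\mathbb R)$, such that every $f\in\mathcal P_{\varphi,\Lambda}$ satisfies
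$$\max L_{\varphi,f}=HD(\mathcal L_{\varphi,f})=\min\{1,HD(\Lambda)\}\quad\text{and}\quad c_{\varphi,f}=\min\mathcal L'_{\varphi,f}.$$
Moreover, a closed interval $I\subset I_{\varphi,f}$ contains only finitely many discontinuities of $L_{\varphi,f}$ in each of the following cases:
\begin{itemize}
\item $HD(\Lambda)<1$ and $c_{\varphi,f}\notin I$;
\item $HD(\Lambda)\ge1$ and $c_{\varphi,f},\tilde c_{\varphi,f}\notin I$.
\end{itemize}
\end{theorem}

The only earlier proof we know is the one in \cite{V}. It uses the continuity theorem of \cite{CMM}, and it reworks the combinatorial construction of that paper to make it uniform, with a bound of tower type. It then extracts long sequences of mutually unconnected subhorseshoes, and connects two of them through a periodic orbit by a second combinatorial construction. We need none of these steps. We pass to a limit set at the level $t$ itself, which removes the need for uniform approximation, and we use invariant measures, which reduce the counting to the single inequality \eqref{entropy}. The two cases of the theorem are proved together.

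Apart from classical facts on horseshoes and ergodic theory, we quote one result: the theorem of Hochman and Shmerkin \cite{HS} on sums of two regular Cantor sets. It takes the place that Moreira's dimension formula \cite{M2} has in \cite{V}, and it gives an explicit set $\mathcal U^*$. It serves only to express $L_{\varphi,f}$ through dimensions of subhorseshoes, and is not used in counting the discontinuities.

Several ideas are borrowed. Good positions, and their use to bound $f$, come from \cite{M1,CMM}. Viewing a jump as a new connection, and excluding repeated jumps by the pigeonhole principle, is the plan of \cite{V}. Lagrange values are produced as in Moreira and Roma\~na \cite{MR}. Building horseshoes from the returns of an ergodic measure goes back to Katok \cite{K}. The principle that measures of large entropy must visit a fixed finite part of a symbolic model is familiar from Buzzi's work \cite{Bu}.

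\section{Preliminary results}

Throughout, $*$ stands for either $u$ or $s$, and measures are $\varphi$-invariant probabilities on $\Lambda$ unless we say otherwise.

\subsection{Stable and unstable dimensions}
We first choose $\mathcal U$. In a metric adapted to $\Lambda_0$, put
$$\tau_u(x)=\log\|D\varphi|_{E^u_x}\|,\qquad \tau_s(x)=-\log\|D\varphi|_{E^s_x}\|,\qquad \chi_*(\mu)=\int\tau_*\,d\mu.$$
For $\mathcal U$ small there are constants with $0<\tau_-\le\tau_*\le\tau_+$ on $\Lambda$ for all $\varphi\in\mathcal U$. Fix $\kappa>1$ such that
\begin{equation}\label{kappa}
(1-\kappa^{-4})\,\tau_+/\tau_-<1/4.
\end{equation}
Shrink $\mathcal U$ until $|\log\Jac\varphi|\le(\kappa-1)\tau_-$, the Jacobian being taken with respect to the area preserved by $\varphi_0$. Since $\chi_u(\mu)-\chi_s(\mu)=\int\log\Jac\varphi\,d\mu$, we get $\kappa^{-1}\le\chi_u(\mu)/\chi_s(\mu)\le\kappa$. This is our only use of the hypothesis that $\varphi_0$ is conservative.

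Let $h(\mu)$ be the entropy of $\mu$. For a nonempty compact invariant set $X\subset\Lambda$ define
$$D_*(\mu)=h(\mu)/\chi_*(\mu),\qquad D_*(X)=\sup\{D_*(\mu):\mu(X)=1\}.$$
Then, for measures and for sets,
\begin{equation}\label{pinch}
\kappa^{-1}D_u\le D_s\le\kappa D_u.
\end{equation}

We use the usual description of a horseshoe; see \cite[Chapter 4 and Appendices 1, 2]{PT}, and \cite{PR} for the regularity. The line fields $E^u,E^s$ are Lipschitz on $\Lambda$. A Markov partition by small disjoint rectangles $R_a$, $a\in\mathcal A$, identifies $\varphi|_\Lambda$ with a subshift of finite type. We write $x=(x_j)_{j\in\mathbb Z}$ and $x[i,j]=x_i\dots x_j$, and we let $\W_n(X)$ be the set of words of length $n$ that occur in $X$. The \emph{unstable segment} of $x$ is the arc of $W^u(x)$ through $x$ that crosses $R_{x_0}$. It meets $\Lambda$ in the points $y$ with $y_j=x_j$ for all $j\le0$, and $\varphi^{-1}$ maps it into the unstable segment of $\varphi^{-1}(x)$. Stable segments are defined symmetrically. Each $R_a$ has $C^1$ coordinates $I^u_a\times I^s_a$ in which these segments are coordinate lines, and the maps induced by $\varphi$ between the intervals $I^*_a$ are of class $C^{1+\alpha}$ for some $\alpha>0$.

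The sizes of a word $v\in\W_n(\Lambda)$ are
$$|v|_*=\max\Big\{\exp\Big(-\sum_{j=0}^{n-1}\tau_*(\varphi^j(x))\Big):x\in\Lambda,\ x[0,n-1]=v\Big\}\le e^{-\tau_-n}.$$
Bounded distortion gives $C\ge1$ such that, for admissible words $vw$, points $x,y\in\Lambda$ and integers $m,n\ge0$,
\begin{gather}
C^{-1}|v|_*|w|_*\le|vw|_*\le|v|_*|w|_*,\label{mult}\\
\dist(x,y)\le C\big(|x[-m,0]|_s+|x[0,n]|_u\big)\quad\text{if }y[-m,n]=x[-m,n],\label{near}\\
\dist(x,y)\ge C^{-1}|x[0,n]|_u\quad\text{if }y[0,n]\ne x[0,n].\label{far}
\end{gather}
The analogue of \eqref{far} holds for $|x[-m,0]|_s$. We also need three standard facts.
\begin{itemize}
\item[(D1)] $D_*(X)$ is attained by an ergodic measure. If compact invariant sets $X_n$ decrease to $X$, then $D_*(X_n)\to D_*(X)$.
\item[(D2)] The sum $\sum_{v\in\W_n(X)}|v|_*^q$ grows exponentially with $n$ if $q<D_*(X)$, and tends to $0$ if $q>D_*(X)$.
\item[(D3)] If $H\subset\Lambda$ is a transitive subshift of finite type, then $HD(H)=D_u(H)+D_s(H)$. Both terms are positive unless $H$ is a periodic orbit.
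\end{itemize}
Here (D1) follows from the upper semicontinuity of entropy and the ergodic decomposition. In (D2), the growth rate is $\max_\mu(h(\mu)-q\chi_*(\mu))$ by the variational principle \cite[Chapters 8, 9]{W}. For (D3) see \cite{MM} and \cite[Chapter 4]{PT}.

\subsection{Sets of finite type and chain transitivity}
A \emph{subhorseshoe} is a set $H$ as in (D3); it is \emph{trivial} if it is a periodic orbit. There are countably many subhorseshoes. For continuous $f$ define
$$\Delta(t)=\sup\{HD(H):H\text{ a subhorseshoe},\ \max f|_H<t\},\qquad \sup\emptyset=0.$$
This function is nondecreasing and left continuous. We denote its right limits by $\Delta(t+)$.

For a nonempty compact invariant set $X$, let $\Gamma_n(X)$ be the directed graph with vertices $\W_n(X)$ and edges $\W_{n+1}(X)$, where an edge goes from its prefix to its suffix. The bi-infinite paths of this graph form a subshift of finite type $X^{(n)}$, and these sets decrease to $X$. The set $X$ is \emph{chain transitive} if every $\Gamma_n(X)$ is strongly connected; each $X^{(n)}$ is then a subhorseshoe. Transitive sets are chain transitive, and so is the union of two chain transitive sets with a common point. Every $\omega$-limit set $\omega(x)$ is chain transitive, because a tail of $x$ is a path in $\Gamma_n(\omega(x))$ that visits each vertex infinitely often.

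\begin{lemma}\label{chain}
Let $t\in\mathbb R$.
\begin{enumerate}
\item[(a)] For each $t'<t$ there are finitely many subhorseshoes $H_i$ with $\max f|_{H_i}<t$ such that every chain transitive subset of $\Lambda_{t'}$ lies in one of them.
\item[(b)] If $Y$ is chain transitive and $\max f|_Y<t$, then $D_u(Y)+D_s(Y)\le\Delta(t)$.
\item[(c)] If $\Delta(t+)>0$, some chain transitive $X\subset\Lambda_t$ has $D_u(X)+D_s(X)\ge\Delta(t+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we may assume $\Lambda_{t'}\neq\emptyset$. Choose $n$ with $f<t$ on $(\Lambda_{t'})^{(n)}$ and take the subhorseshoes defined by the strongly connected components of $\Gamma_n(\Lambda_{t'})$. For (b), apply (D3) to $Y^{(n)}$ with $n$ large.

For (c), choose subhorseshoes $H_k\subset\Lambda_{t+1/k}$ with $HD(H_k)>\Delta(t+)-1/k$. After passing to a subsequence, they converge in the Hausdorff metric to a compact invariant set $X\subset\Lambda_t$. Cylinders are open and closed, so for each $n$ we have $\Gamma_n(X)=\Gamma_n(H_k)$ when $k$ is large. Hence $X$ is chain transitive, and $X^{(n)}\supset H_k$ for large $k$. This gives $D_u(X^{(n)})+D_s(X^{(n)})\ge\Delta(t+)$, and we conclude by (D1).
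\end{proof}

A \emph{free family} is a nonempty set $W$ of words of the same length, with the same first letter $a$, such that $va$ is admissible for all $v\in W$. The bi-infinite concatenations of its words, with the origin at any position, form a transitive compact invariant set $Z(W)$. By \eqref{mult} and (D2), for $q>0$,
\begin{equation}\label{free}
\sum_{v\in W}|v|_*^q\ge C^q\quad\Longrightarrow\quad D_*(Z(W))\ge q.
\end{equation}

For each subhorseshoe $H$, fix $k$ with $H=H^{(k)}$ and fix a vertex of $\Gamma_k(H)$. A \emph{loop} of $H$ is the word formed by the first letters of the edges of a closed path based at this vertex. All bi-infinite concatenations of loops lie in $H$. The next lemma is a version of a well-known fact; compare \cite{MR}.

\begin{lemma}\label{avoid}
Let $H$ be a nontrivial subhorseshoe, $p\in H$ and $0<\epsilon<1$. There is a free family $W$ of loops of $H$ such that $p\notin Z(W)$ and
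\begin{equation}\label{large}
D_*(Z(W))\ge(1-\epsilon)D_*(H)\quad\text{for }*=u,s.
\end{equation}
\end{lemma}

\begin{proof}
Let $n$ run over the large multiples of the period of $\Gamma_k(H)$. By strong connectedness there is $n_0$, independent of $n$, such that every word of $\W_{n-n_0}(H)$ occurs in a loop of length $n$. A loop contains at most $n_0+1$ such words, and their sizes are comparable to its own. By (D2), the sum of $|v|_*^{(1-\epsilon)D_*(H)}$ over the loops of length $n$ grows exponentially, for both values of $*$. Let $W$ consist of these loops except the words $p[j,j+n-1]$, $0\le j<n$. Then $p\notin Z(W)$. Each sum has dropped by at most $n$, so \eqref{free} applies for large $n$.
\end{proof}

\subsection{Images of products of Cantor sets}
A \emph{regular system} on a compact interval $J$ is a finite family of at least two $C^{1+\alpha}$ embeddings $g_i:J\to J$, with disjoint images, all of whose sufficiently long compositions are contractions. Two regular systems $(g_i)$ and $(\tilde g_j)$, on $J$ and $\tilde J$, are \emph{nonresonant} if $\log|g_i'(p)|/\log|\tilde g_j'(\tilde p)|$ is irrational for some $i,j$, where $p$ and $\tilde p$ are the fixed points of $g_i$ and $\tilde g_j$. In this subsection $K$ and $\tilde K$ are the attractors of two nonresonant regular systems, and $\delta=\min\{1,HD(K)+HD(\tilde K)\}$.

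\begin{theorem}[{\cite[Theorem 1.4 and its corollary]{HS}}]\label{HS}
If all maps of both systems have derivative in $(0,1)$, then $HD(K+\tilde K)=\delta$.
\end{theorem}

The hypothesis in \cite{HS} is that the differences between the logarithms of the periodic multipliers of the two systems are dense in $\mathbb R$. Under nonresonance, the powers of $g_i$ and $\tilde g_j$ already give a dense set.

The inequality $HD(K+\tilde K)\ge\delta$ holds without the condition on derivatives. To see this, replace each system by the maps $g\circ\hat g$, where $g$ and $\hat g$ are compositions of length $n$ with the same orientation. For large $n$ the new systems satisfy the condition, and they are nonresonant because they contain $g_i^{2n}$ and $\tilde g_j^{2n}$. The dimensions of their attractors tend to the original ones. Indeed, $\sum|g\circ\hat g(J)|^q$ is at least a constant times $(\sum|g(J)|^q)^2$, which tends to infinity for $q<HD(K)$.

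We pass to nonlinear maps by compactness. The nested construction below is of the kind used in \cite{PS,M2}.

\begin{corollary}\label{image}
If $F:J\times\tilde J\to\mathbb R$ is $C^1$ and both its partial derivatives are nonzero at some point of $K\times\tilde K$, then $HD(F(K\times\tilde K))\ge\delta$.
\end{corollary}

\begin{proof}
Fix $0<q<\delta$. A \emph{$\rho$-square} is a product $g(J)\times\tilde g(\tilde J)$, where $g,\tilde g$ are compositions of maps of the two systems and each factor is maximal among such intervals of length at most $\rho$. Its sides are comparable to $\rho$, and its image under $F$ has diameter at most $A\rho$ for a constant $A$. Fix a square $Q_0$ on which neither partial derivative vanishes.

We claim that there is $\lambda_0>0$ with the following property: each $\rho$-square in $Q_0$ with $\rho\le\lambda_0$ contains, for some $\lambda\in[\lambda_0,1/2]$, at least $\lambda^{-q}$ different $\lambda\rho$-squares whose images are at mutual distance at least $\lambda\rho$.

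Suppose that for each $k$ the property fails for $\lambda_0=1/k$ at a $\rho_k$-square $g_{(k)}(J)\times\tilde g_{(k)}(\tilde J)$. By bounded distortion, suitable translates of $g_{(k)}/\rho_k$ and $\tilde g_{(k)}/\rho_k$ are bounded in $C^{1+\alpha}$ and have derivatives bounded away from zero. Along a subsequence they converge in $C^1$, and the squares converge to a point of $Q_0$. Hence, for suitable constants $b_k$,
$$\rho_k^{-1}F(g_{(k)}(\xi),\tilde g_{(k)}(\eta))-b_k\longrightarrow\psi(\xi)+\tilde\psi(\eta)$$
uniformly, where $\psi,\tilde\psi$ are $C^{1+\alpha}$ embeddings. Conjugation by these maps preserves regularity and nonresonance, so $HD(\psi(K)+\tilde\psi(\tilde K))>q$. For some $\lambda<1/2$ this sum therefore contains at least $\lambda^{-q}$ points at mutual distance at least $(2A+2)\lambda$. For large $k$, the $\lambda\rho_k$-squares around the corresponding points of $g_{(k)}(K)\times\tilde g_{(k)}(\tilde K)$ have the required property. This contradiction proves the claim.

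Starting with a small $\bar\rho$-square in $Q_0$, apply the claim repeatedly, and divide a unit mass equally among the squares selected at each step. A selected $\rho$-square gets mass at most $(\rho/\bar\rho)^q$. Pushing forward by $F$ gives a nonatomic probability $\nu$ on $F(K\times\tilde K)$. Given an interval $U$ with $\nu(U)>0$, take the last selected square whose image contains $U\cap\operatorname{supp}\nu$, say a $\rho$-square. Then $U$ meets the images of two of its successors, so $|U|\ge\lambda_0\rho$ and $\nu(U)\le(\lambda_0\bar\rho)^{-q}|U|^q$. The mass distribution principle gives $HD(F(K\times\tilde K))\ge q$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first show that generically $L_{\varphi,f}=\min\{1,\Delta\}$, which yields the two identities of the theorem. We then study $\Delta$ near a fixed parameter. By Lemma \ref{chain}(c), the right limit $\Delta(t+)$ is accounted for by two ergodic measures on one chain transitive subset of $\Lambda_t$. We mark each measure with a word of fixed length, at which orbits can be cut and joined without reaching the level $t$. If the same two words were already used at a lower level, the set found at that level connects the two pieces strictly below $t$, and $\Delta$ does not jump at $t$.

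\subsection{The residual subsets}
Let $\mathcal U^*$ be the set of $\varphi\in\mathcal U$ such that $\chi_u(\mu)/\chi_s(\mu)$ is irrational for every measure $\mu$ carried by a periodic orbit of $\Lambda$. For the continuation of a given periodic point $p$, this ratio depends continuously on $\varphi$. It changes if we compose $\varphi$ with a diffeomorphism close to the identity, supported near $p$, that fixes $p$ and has derivative $1+\epsilon$ on $E^u_p$ and $1$ on $E^s_p$. So each rational value is taken on a closed nowhere dense set, and $\mathcal U^*$ is residual.

Say that $f$ is \emph{transverse} at $x\in\Lambda$ if $Df(x)$ vanishes on neither $E^u_x$ nor $E^s_x$. Let $\mathcal P_{\varphi,\Lambda}$ be the set of $f\in C^r(S,\mathbb R)$ with the following two properties.
\begin{itemize}
\item[(P1)] The function $f$ is transverse on every subhorseshoe of dimension less than $1$, and at every point whose sequence is eventually periodic in both directions.
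\item[(P2)] For each nontrivial subhorseshoe $H$ and each rational $\epsilon\in(0,1)$, some free family $W$ of loops of $H$ satisfies \eqref{large} and $\max f|_{Z(W)}<\max f|_H$.
\end{itemize}

\begin{proposition}
The set $\mathcal P_{\varphi,\Lambda}$ is residual for every $r\ge2$.
\end{proposition}

\begin{proof}
Property (P1) asks for transversality on countably many compact sets $Y$ with $HD(Y)<1$. Each condition is open, and we check, as in \cite{CMM}, that it is dense. Since $\Lambda$ is totally disconnected, we can patch linear functions in disjoint small charts to get a smooth $f_1$ that is transverse on $\Lambda$. The function $f+\theta f_1$ fails to be transverse at $x$ only if $\theta=-Df(x)e/Df_1(x)e$, where $e$ spans $E^u_x$ or $E^s_x$. These two quotients are Lipschitz in $x$, so their values on $Y$ form a Lebesgue null set. Thus there are arbitrarily small $\theta$ for which $f+\theta f_1$ is transverse on $Y$.

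For fixed $H$ and $\epsilon$, the condition in (P2) is open. For density, apply Lemma \ref{avoid} to a maximum point $p$ of $f|_H$, and add to $f$ a small bump function that is positive at $p$ and zero on $Z(W)$.
\end{proof}

From now on $\varphi\in\mathcal U^*$ and $f\in\mathcal P_{\varphi,\Lambda}$ are fixed.

\subsection{Dimension and first accumulation point of the spectrum}

\begin{proposition}\label{formula}
For every $t$ we have $L_{\varphi,f}(t)=\min\{1,\Delta(t)\}$.
\end{proposition}

\begin{proof}
Let $t'<t$ and take the sets $H_i$ of Lemma \ref{chain}(a). Since $\ell_{\varphi,f}(x)=\max f|_{\omega(x)}$,
\begin{equation}\label{cover}
\mathcal L_{\varphi,f}\cap(-\infty,t']\subset\bigcup_if(H_i).
\end{equation}
The right side has dimension at most $\min\{1,\Delta(t)\}$. Letting $t'$ increase to $t$ gives the upper bound.

For the lower bound, let $H$ be a nontrivial subhorseshoe with $\max f|_H<t$. Take $W$ as in (P2), and take $\theta$ with $\max f|_{Z(W)}<\theta<\max f|_H$. Choose a loop $\gamma$ that contains a central block of a maximum point of $f|_H$, so long that $m_{\varphi,f}(z)>\theta$ whenever $\gamma$ occurs in $z$. Let $E\subset H$ be the compact set of points
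$$z=\dots v_{-2}v_{-1}\,\gamma\,v_1v_2\dots,\qquad v_i\in W,$$
where $\gamma$ starts at position $0$.

Given $z\in E$, take $y\in H$ whose forward sequence lists the blocks $v_{-k}\dots v_{-1}\gamma v_1\dots v_k$ for $k=1,2,\dots$ in turn. The set $\omega(y)$ consists of the orbit of $z$ and points of $Z(W)$, so $\ell_{\varphi,f}(y)=m_{\varphi,f}(z)$. Therefore $m_{\varphi,f}(E)\subset\mathcal L_{\varphi,f}\cap(-\infty,t)$.

As $|j|\to\infty$, the points $\varphi^j(z)$ approach $Z(W)$ uniformly in $z\in E$. Hence finitely many of the closed sets $\{z\in E:m_{\varphi,f}(z)=f(\varphi^j(z))\}$ cover $E$, and one of them has interior in $E$. After prescribing finitely many $v_i$, absorbing them into $\gamma$ and shifting $j$ accordingly, we may assume that $m_{\varphi,f}=f\circ\varphi^j$ on all of $E$.

Let $a$ be the first letter of the loops. Inserting a loop $v$ at the start of the future, or at the end of the past, defines embeddings $g^u_v:I^u_a\to I^u_a$ and $g^s_v:I^s_a\to I^s_a$. The families $(g^*_v)_{v\in W}$ are regular systems. By Bowen's formula \cite[Chapter 4]{PT} and (D2), their attractors $K^*$ have dimension $D_*(Z(W))$. If $v\in W$ has length $n$ and $\mu$ is the measure on the periodic orbit $\dots vvv\dots$, the multiplier of $g^*_v$ has modulus $e^{-n\chi_*(\mu)}$. Since $\varphi\in\mathcal U^*$, the two systems are nonresonant.

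In the coordinates of $R_a$ we have $E=g^u_\gamma(K^u)\times K^s$. Thus $m_{\varphi,f}(E)=F(K^u\times K^s)$, where $F(\xi,\eta)=f\circ\varphi^j(g^u_\gamma(\xi),\eta)$. By (P1), both partial derivatives of $F$ are nonzero at a point where all the $v_i$ are equal. Corollary \ref{image}, \eqref{large} and (D3) give $L_{\varphi,f}(t)\ge\min\{1,(1-\epsilon)HD(H)\}$. Let $\epsilon\to0$ and take the supremum over $H$.
\end{proof}

\begin{corollary}\label{first}
We have $\max L_{\varphi,f}=HD(\mathcal L_{\varphi,f})=\min\{1,HD(\Lambda)\}$ and $c_{\varphi,f}=\min\mathcal L'_{\varphi,f}$.
\end{corollary}

\begin{proof}
For the first assertion take $t>\max f$ in Proposition \ref{formula}. If $t'<t<c_{\varphi,f}$, then $\Delta(t)=0$, so the $H_i$ in \eqref{cover} are periodic orbits and $\mathcal L_{\varphi,f}\cap(-\infty,t']$ is finite. If $t>c_{\varphi,f}$, then $\mathcal L_{\varphi,f}\cap(-\infty,t)$ has positive dimension and is infinite. Hence $c_{\varphi,f}$ is the least accumulation point.
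\end{proof}

\subsection{Good points and entropy}
The following local statement is the main step.

\begin{proposition}\label{local}
Suppose that $t_0<T$, $\Delta(t_0)>0$ and $\Delta(T)<1$. Then $\Delta$ has finitely many discontinuities in some neighborhood of $t_0$.
\end{proposition}

Fix such $t_0$ and $T$, and fix $T'\in(t_0,T)$. Let $\Omega$ be the union of the subhorseshoes given by Lemma \ref{chain}(a) for $T'<T$, and put
$$\Omega_t=\Omega\cap\Lambda_t,\qquad d=D_u(\Omega_{t_0}).$$
For $t\le T'$, every chain transitive subset of $\Lambda_t$ lies in $\Omega_t$. In particular $\Omega_{t_0}$ contains a nontrivial subhorseshoe, so $d>0$.

Since $\Delta(T)<1$, property (P1) shows that $f$ is transverse on $\Omega$. Refine the Markov partition so that the derivative of $f$ along the stable and unstable segments of points of $\Omega$ has modulus at least some $c_0>0$. Words, their sizes and the constant $C$ now refer to the refined partition. The quantities $\tau_\pm$, $\kappa$, $D_*$, $\Delta$ and the notion of chain transitivity are unchanged.

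\begin{definition}
Let $X\subset\Omega$ be compact and invariant, and let $N\ge1$. A point $x\in X$ is \emph{right-good} in $X$ if it lies, on its unstable segment, between two points $y\in X$ that both satisfy $y[1,N]\ne x[1,N]$. It is \emph{left-good} in $X$ if it lies, on its stable segment, between two points $y\in X$ that both satisfy $y[-N,-1]\ne x[-N,-1]$. It is \emph{good} if it is both.
\end{definition}

By compactness, these conditions define closed subsets of $X$. The point of the next lemma is that one value of $N$ serves for all $X$ and $\mu$.

\begin{lemma}\label{good}
There are $N\ge1$ and $t_+\in(t_0,T')$ with the following property. If $X\subset\Omega_{t_+}$ is compact and invariant, and $\mu$ is a measure on $X$ with $D_u(\mu)\ge\kappa^{-3}d$, then the good points of $X$ have positive $\mu$-measure.
\end{lemma}

\begin{proof}
By (D2) we can choose $N$ such that
$$\sum_{v\in\W_N(\Omega_{t_0})}|v|_u^{\kappa d}\le1\qquad\text{and}\qquad\frac{\log3}{\kappa dN\tau_-}<\frac14.$$
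The sets $\Omega_t$ decrease to $\Omega_{t_0}$ as $t$ decreases to $t_0$. So we can choose $t_+$ with $\W_N(\Omega_{t_+})=\W_N(\Omega_{t_0})$.

Let $B$ be the set of points of $X$ that are not right-good. Fix a past $(x_j)_{j\le0}$. The points of $X$ with this past form a compact subset of an unstable segment. Call a word \emph{extreme} if it equals $y[1,N]$ for one of the two outermost points $y$ of this subset. If $x\in B$ has this past, then $x[1,N]$ is extreme. Give weight $\pi(v)=1$ to the extreme words and weight $\pi(v)=|v|_u^{\kappa d}$ to the other words of $\W_N(X)$. The total weight is at most $3$. By Jensen's inequality, every probability vector $(p_v)$ on $\W_N(X)$ satisfies
$$-\sum_vp_v\log p_v\le\log3-\sum_vp_v\log\pi(v).$$

Apply this to the conditional distribution of $x[1,N]$ given the past, and integrate. The left side becomes the conditional entropy of $x[1,N]$ given the past, which is $Nh(\mu)$. The function $-\log\pi(x[1,N])$ vanishes on $B$, and it is at most $\kappa d\sum_{j=1}^N\tau_u(\varphi^j(x))$ everywhere. Hence
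\begin{equation}\label{entropy}
Nh(\mu)\le\log3+\kappa dN\big(\chi_u(\mu)-\tau_-\,\mu(B)\big).
\end{equation}
Since $h(\mu)\ge\kappa^{-3}d\,\chi_u(\mu)$, this and \eqref{kappa} give
$$\mu(B)\le(1-\kappa^{-4})\frac{\tau_+}{\tau_-}+\frac{\log3}{\kappa dN\tau_-}<\frac12.$$

The conditional entropy of $x[-N,-1]$ given $(x_j)_{j\ge0}$ is also $Nh(\mu)$. We repeat the argument on stable segments, still with the weights $|v|_u^{\kappa d}$. It shows that the points that are not left-good also have measure less than $1/2$.
\end{proof}

\subsection{Connection through good points}
Fix $N$ and $t_+$ as in Lemma \ref{good}. Fix an integer $M>N$ with
\begin{equation}\label{M}
2C^2\Lip(f)\,e^{-\tau_-(M-N)}<c_0.
\end{equation}

\begin{lemma}\label{margin}
Let $X\subset\Omega_t$ be compact and invariant, let $x\in X$, and let $i\le0\le j$. If $\varphi^i(x)$ and $\varphi^j(x)$ are good in $X$, then $f(z)<t$ for every $z\in\Lambda$ with $z[i-M,j+M]=x[i-M,j+M]$.
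\end{lemma}

\begin{proof}
Put $A_u=|x[0,j+N]|_u$ and $A_s=|x[i-N,0]|_s$. Apply $\varphi^{-j}$ to the two points that make $\varphi^j(x)$ right-good. We obtain two points of $X$ on opposite sides of $x$ in its unstable segment. By \eqref{far}, both are at distance at least $C^{-1}A_u$ from $x$. At both we have $f\le t$, and $f$ is monotone on the segment with derivative at least $c_0$ in modulus. So $t-f(x)\ge c_0C^{-1}A_u$. In the same way, $t-f(x)\ge c_0C^{-1}A_s$. By \eqref{near}, \eqref{mult} and \eqref{M},
$$f(z)-f(x)\le C\Lip(f)\,e^{-\tau_-(M-N)}(A_u+A_s)<t-f(x).\qedhere$$
\end{proof}

For a word $w$ of length $2M+1$, let $G(X,w)$ be the set of good points $x$ of $X$ with $x[-M,M]=w$. If $\mu$ is an ergodic measure on $X$ and $\mu(G(X,w))>0$, we call $w$ a \emph{marker} of $(X,\mu)$. Every pair $(X,\mu)$ as in Lemma \ref{good}, with $\mu$ ergodic, has a marker.

\begin{lemma}\label{connect}
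Let $w$ be a marker of $(X,\mu)$, where $X\subset\Omega_t$, and let $0<q<D_*(\mu)$.
\begin{enumerate}
\item[(a)] There is a chain transitive set $Y$ with $D_*(Y)\ge q$ and $\max f|_Y<t$.
\item[(b)] If $w$ is also a marker of $(X',\mu')$, where $X'\subset\Omega_{t'}$ and $t'<t$, then $Y$ can be chosen to meet $X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{return word} of $X$ is a word $v=x[0,n-1]$ with $n>M$ and $x,\varphi^n(x)\in G(X,w)$. Write $w=w^-w^+$, where $w^-$ has length $M$. Every return word begins with $w^+$ and ends with $w^-$. Hence return words can be concatenated freely, and in a bi-infinite concatenation each piece $v$ sits inside the word $w^-vw^+=x[-M,n+M]$. A concatenation whose origin falls in a piece $v$ therefore belongs to the compact set
$$Q(v)=\bigcup_{0\le l<n}\varphi^l\big(\{z\in\Lambda:z[-M,n+M]=w^-vw^+\}\big).$$
Lemma \ref{margin}, applied to $\varphi^l(x)$ with $i=-l$ and $j=n-l$, shows that $f<t$ on $Q(v)$.

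(a) Let $V_n$ be the set of return words of length $n$, and fix $q'\in(q,D_*(\mu))$. By the theorems of Shannon--McMillan--Breiman and Birkhoff, for almost every $x$ the cylinder of $x[0,n-1]$ has measure at most $|x[0,n-1]|_*^{q'}$ for all large $n$. Almost every point of $G(X,w)$ returns to this set infinitely often. So, for every $n_1>M$,
$$0<\mu(G(X,w))\le\sum_{n\ge n_1}\sum_{v\in V_n}|v|_*^{q'}\le\sum_{n\ge n_1}e^{-(q'-q)\tau_-n}\sum_{v\in V_n}|v|_*^q.$$
The sums $\sum_{v\in V_n}|v|_*^q$ must then be unbounded. By \eqref{free}, there is $n$ with $D_*(Z(V_n))\ge q$. The set $Y=Z(V_n)$ lies in the finite union of the sets $Q(v)$, $v\in V_n$, so $\max f|_Y<t$.

(b) The return words $v'$ of $X'$ also begin with $w^+$ and end with $w^-$, and $f<t'$ on each $Q(v')$. Let $Y$ now be the closure of the set of all bi-infinite concatenations of words of $V_n$ and return words of $X'$. Any two words of $Y$ occur in a common periodic concatenation, so $Y$ is chain transitive. It contains $Z(V_n)$, and
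$$\max f|_Y\le\max\Big\{t',\ \max_{v\in V_n}\max f|_{Q(v)}\Big\}<t.$$
By Poincar\'e recurrence, some point of $G(X',w)$ returns to that set infinitely often in both directions of time. This point lies in $Y\cap X'$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

\begin{proof}[Proof of Proposition \ref{local}]
By (D1), some ergodic measure on $\Omega_{t_0}$ has $D_u=d$, and by Lemma \ref{good} it has a marker. Lemma \ref{connect}(a) gives a chain transitive set $Y_0$ with $D_u(Y_0)\ge\kappa^{-1}d$ and $t_-:=\max f|_{Y_0}<t_0$. By \eqref{pinch} and Lemma \ref{chain}(b),
$$\Delta(t)\ge(1+\kappa)\kappa^{-2}d\qquad\text{for all }t>t_-.$$

For each $t\in(t_-,t_+)$, use Lemma \ref{chain}(c) and (D1) to choose a chain transitive set $X_t\subset\Omega_t$ and ergodic measures $\mu^u_t,\mu^s_t$ on it with $D_*(\mu_t^*)=D_*(X_t)$ and
\begin{equation}\label{right}
D_u(X_t)+D_s(X_t)\ge\Delta(t+).
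\end{equation}
By \eqref{pinch}, each term on the left is at least $\Delta(t+)/(1+\kappa)\ge\kappa^{-2}d$. Using \eqref{pinch} once more, both measures have $D_u\ge\kappa^{-3}d$. So we can choose markers $w^u_t$ of $(X_t,\mu^u_t)$ and $w^s_t$ of $(X_t,\mu^s_t)$. Call $(w^u_t,w^s_t)$ the \emph{type} of $t$. There are at most $|\mathcal A|^{4M+2}$ types.

Suppose that two parameters $t'<t$ in $(t_-,t_+)$ have the same type, and let $0<\epsilon<1$. Lemma \ref{connect}(b) gives chain transitive sets $Y^u$ and $Y^s$, both meeting $X_{t'}$, with
$$\max f|_{Y^*}<t\qquad\text{and}\qquad D_*(Y^*)\ge(1-\epsilon)D_*(X_t).$$
The union $Y=Y^u\cup X_{t'}\cup Y^s$ is chain transitive, and $\max f|_Y<t$. By Lemma \ref{chain}(b) and \eqref{right},
$$\Delta(t)\ge D_u(Y)+D_s(Y)\ge(1-\epsilon)\Delta(t+).$$
Since $\epsilon$ is arbitrary and $\Delta$ is left continuous, $\Delta$ is continuous at $t$. Thus $(t_-,t_+)$ contains at most one discontinuity of each type.
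\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The two identities are Corollary \ref{first}. Let $I$ be an interval as in the theorem and let $t_0\in I$. Since $t_0>c_{\varphi,f}$, Proposition \ref{formula} gives $\Delta(t_0)>0$. If $HD(\Lambda)<1$, then $\Delta(T)<1$ for every $T$. If $HD(\Lambda)\ge1$, then $t_0<\tilde c_{\varphi,f}$, and every $T\in(t_0,\tilde c_{\varphi,f})$ has $L_{\varphi,f}(T)<1$, hence $\Delta(T)<1$. In both cases Proposition \ref{local} shows that $L_{\varphi,f}=\min\{1,\Delta\}$ has finitely many discontinuities in a neighborhood of $t_0$. Finitely many such neighborhoods cover the compact interval $I$.
\end{proof}

\end{document}
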